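\documentclass[a4paper,11pt,leqno]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[T1]{fontenc}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\theoremstyle{plain}
\newtheorem{thmalph}{Theorem}
\renewcommand{\thethmalph}{\Alph{thmalph}}
\newtheorem{coralph}[thmalph]{Corollary}
\newtheorem{pro}{Proposition}[section]
\newtheorem{lem}[pro]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[pro]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\pp}{\mathbb{P}^{2}_{\mathbb{C}}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Hc}{\mathcal{H}}
\newcommand{\Orb}{\mathcal{O}}
\newcommand{\FC}{\mathbf{FC}}
\newcommand{\IF}{\mathrm{I}_{\mathcal{F}}}
\newcommand{\Sing}{\mathrm{Sing}\,}
\newcommand{\Leg}{\mathrm{Leg}\,}
\newcommand{\Aut}{\mathrm{Aut}(\pp)}
\newcommand{\dd}{\mathrm{d}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ord}{ord}

\begin{document}

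\title{Non-reduced convex foliations on the complex projective plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a convex foliation of any degree $d\geq2$ on $\pp$ with fewer than $3d$ invariant lines is either homogeneous or conjugate to one explicit foliation. We deduce that each degree contains only finitely many convex foliations up to automorphism, we determine their degenerations, and we complete their classification in degrees $4$ and $5$. It also follows that the dual web of every convex foliation is flat.
\end{abstract}

\maketitle

\section*{Introduction}

\noindent Let $\mathbf{F}(d)$ be the variety of foliations of degree $d$ on $\pp$, and let $\Orb(\F)$ be the orbit of $\F\in\mathbf{F}(d)$ under $\Aut$. Foliations in the same orbit are called \textsl{conjugate}. For $d\geq1$, the inflection points of the leaves of $\F$ form a divisor $\IF$ of degree $3d$, which contains every invariant line \cite{Per01}. When $\IF$ has no other component, $\F$ is called \textsl{convex} \cite{MP13}. Thus the convex foliations are those with the largest possible number, $3d$, of invariant lines counted with multiplicity. They form a closed subset $\FC(d)$ of $\mathbf{F}(d)$. In degree at most $1$ every foliation is convex, so we assume throughout that $d\geq2$.

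Three kinds of convex foliations are known. The first consists of the \textsl{reduced convex} foliations, which have $3d$ distinct invariant lines. Examples are the \textsc{Fermat} foliation $\F_0^d$, given by $(x^d-x)\dd y-(y^d-y)\dd x$, the \textsc{Hesse} pencil $\F_H^4$ and the \textsc{Hilbert} modular foliation $\F_H^5$ (\emph{see} \cite{MP13}). The second consists of the convex foliations which are \textsl{homogeneous}, that is, preserved by the homotheties of an affine chart. They correspond to the rational maps of $\mathbb{P}^1_\C$ that fix all their critical points \cite{BM18}. The third is the single orbit of the foliation $\F_1^d$ given by
\[
y^d\dd x+x^d(x\dd y-y\dd x).
\]

\textsc{Favre} and \textsc{Pereira} \cite[Proposition~7.4]{FP15} found that $\FC(2)$ consists of three orbits, and \textsc{Bedrouni} \cite[Corollary~C]{Bed17} found that $\FC(3)$ consists of four. The real affine version of the cubic case is treated in \cite{LV06,BLV16}. In degrees $4$ and $5$, \textsc{Bedrouni} and \textsc{Mar\'in} \cite{BM4,BM5} listed the convex foliations that are homogeneous or reduced, and the homogeneous ones of degree $6$ are listed in \cite{PF25}. These works do not say whether other convex foliations exist. The classification of $\FC(d)$ for $d\geq4$, and its topological structure, are raised as open problems in the introduction of \cite{BM4}.

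Our main result is that no fourth kind occurs, in any degree.

\begin{thmalph}\label{thm:A}
Let $\F$ be a convex foliation of degree $d\geq2$ on $\pp$. Exactly one of the following holds.
\begin{itemize}
\item[\texttt{1.}] $\F$ is reduced convex: it has $3d$ invariant lines.
\item[\texttt{2.}] $\F$ is homogeneous, and it has $d+2$ invariant lines.
\item[\texttt{3.}] $\F$ is conjugate to $\F_1^d$, and it has $2$ invariant lines.
\end{itemize}
\end{thmalph}

Together with the classification of critically fixed rational maps \cite{CGNPP15,Hlu19}, this gives a complete list of the non-reduced convex foliations. It also shows how the orbits in $\FC(d)$ fit together. If $\ell$ is an invariant line of a reduced convex foliation $\F$, let $\Hc_\F^\ell$ be the homogeneous foliation obtained by sending $\ell$ to infinity and keeping the terms of highest degree, as in \cite{BM4}. Closures are taken in $\mathbf{F}(d)$.

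\begin{thmalph}\label{thm:B}
For every $d\geq2$, the set $\FC(d)$ is a finite union of orbits.
\begin{itemize}
\item[\texttt{1.}] The reduced convex orbits have dimension $8$. The homogeneous ones have dimension $7$, and are in bijection with the connected loopless multigraphs with $d-1$ edges embedded in the sphere, up to orientation-preserving homeomorphism. The only other orbit is $\Orb(\F_1^d)$, of dimension $6$.
\item[\texttt{2.}] For $\F\in\FC(d)$, the closure $\overline{\Orb(\F)}$ consists of $\Orb(\F)$, of the orbits $\Orb(\Hc_\F^\ell)$ if $\F$ is reduced convex, and of $\Orb(\F_1^d)$ if $\F$ has a radial singularity of order $d-1$.
\end{itemize}
\end{thmalph}

Listing the finitely many reduced convex orbits is the subject of \cite[Problem~9.1]{MP13}. We do not address that problem, and our theorems do not depend on its answer. In degrees $4$ and $5$ the lists of \cite{BM4,BM5} give the following.

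\begin{coralph}\label{cor:C}
Up to conjugation there are exactly $8$ convex foliations of degree four on $\pp$, and exactly $17$ of degree five. The set $\FC(4)$ has four irreducible components and three connected components.
\end{coralph}

Much of the interest in convex foliations comes from web geometry. By duality, a foliation $\F$ of degree $d$ defines a $d$-web $\Leg\F$ on the dual plane, its \textsc{Legendre} transform. This web is known to be flat when $\F$ is reduced convex \cite[Theorem~2]{MP13}, when $\F$ is convex of degree~$3$ \cite{BFM14}, and when $\F$ is homogeneous convex \cite[Corollaire~3.4]{BM18}. Theorem~\ref{thm:A} lets us remove all these extra hypotheses.

\begin{thmalph}\label{thm:D}
The dual web of every convex foliation of degree $d\geq3$ on $\pp$ is flat. It remains flat if one adds the pencils dual to any set of invariant lines.
\end{thmalph}

The proof of Theorem~\ref{thm:A} has a local part and a global part. We first show that a limit of convex vector fields can vanish along a curve only if that curve is a union of lines. This strongly restricts the \textsc{Newton} polygons of a convex foliation: unless some singular point has vanishing order $d$, only three types of singularities remain. We then exclude multiple lines by an inequality for the weighted line arrangement $\IF$. This last step adapts the argument with a balanced Hermitian product that \textsc{de Borbon} and \textsc{Panov} \cite{BP26} use for the \textsc{Hirzebruch} quadratic form. The link between reduced convex foliations and \textsc{Hirzebruch}'s arrangements is noted in \cite{Pan18}.

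\section{Preliminaries}

\subsection{Singular points and inflection}

In an affine chart, a foliation $\F$ of degree $d$ is generated by a vector field $X=A\partial_x+B\partial_y$, with $A$ and $B$ coprime polynomials. This field is the sum of a field of degree at most $d$ and of $\phi R$, where $R=x\partial_x+y\partial_y$ and $\phi$ is homogeneous of degree $d$. The line at infinity is invariant exactly when $\phi=0$. There are at most $d^2+d+1$ singular points, and a non-invariant line has $d$ tangencies with $\F$, counted with multiplicity. We refer to \cite{Bru00} for these facts.

Let $s$ be a singular point, placed at the origin. We write $X_\nu=A_\nu\partial_x+B_\nu\partial_y$ for the lowest homogeneous part of $X$. Its degree $\nu=\nu_s\leq d$ is the \textsl{vanishing order} of $\F$ at $s$. A line through $s$ which is invariant by $X$ is also invariant by $X_\nu$. We denote by $\tau_s\leq d$ the order of tangency at $s$ with a generic line through $s$. The point $s$ is \textsl{non-degenerate} if the linear part of $X$ is invertible. It is \textsl{radial, of order} $\tau_s-1$, if this linear part is a nonzero multiple of $R$.

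In the chart, $\IF$ is the divisor of the polynomial $I(X)=A\,X(B)-B\,X(A)$. For any polynomial vector field $X$ and any polynomial $h$ we have
\begin{equation}\label{eq:I}
I(hX)=h^3I(X),\qquad I(X)=A^3(\partial_xp+p\,\partial_yp)\quad\text{where } p=B/A,
\end{equation}
the second formula assuming $A\neq0$. For $X\neq0$, the polynomial $I(X)$ vanishes identically only if $X$ is tangent to a pencil of lines \cite{Per01}. Since $I$ is cubic in $X$ and compatible with the gradings, we have the following rule, for any weights given to $x$ and $y$:
\begin{equation}\label{eq:lowest}
\begin{gathered}
\text{if $Y$ is the part of lowest weight of $X$ and $I(Y)\neq0$,}\\
\text{then $I(Y)$ is the part of lowest weight of $I(X)$.}
\end{gathered}
\end{equation}

\subsection{Invariant lines of a convex foliation}\label{ss:lines}

Let $\F$ be convex, and write $\IF=\sum n_\ell\,\ell$. Thus $\sum n_\ell=3d$, and $n_\ell\geq1$ exactly when the line $\ell$ is invariant. We call $\ell$ \textsl{simple} if $n_\ell=1$ and \textsl{multiple} if $n_\ell\geq2$. For a point $s$ we put
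\[
m_s=\sum_{\ell\ni s}n_\ell .
\]
If $s$ is a singular point on an invariant line $\ell$, let $Z(\ell,s)\geq1$ be the vanishing order at $s$ of the restriction $X|_\ell$, and put
\[
\delta(\ell,s)=3Z(\ell,s)-(m_s-n_\ell).
\]
The restriction of $\F$ to $\ell$ is a nonzero section of $T\ell\otimes\mathcal{O}_\ell(d-1)$. Moreover, the other invariant lines meet $\ell$ at singular points, so the numbers $m_s-n_\ell$ add up to $3d-n_\ell$. Hence
\begin{equation}\label{eq:sums}
\sum_{s\in\ell\cap\Sing\F}Z(\ell,s)=d+1,\qquad
\sum_{s\in\ell\cap\Sing\F}\delta(\ell,s)=n_\ell+3.
\end{equation}

Take $\ell=\{y=0\}$ and write $p=\lambda(x)y+O(y^2)$, with $\lambda\in\C(x)$. The residues of $\lambda$ at the points of $\C$ are the \textsc{Camacho--Sad} indices of $\F$ along $\ell$. The sum of the indices over the whole of $\ell$ is $1$ \cite{CS82}. By \eqref{eq:I}, $\ell$ is multiple if and only if $\lambda'+\lambda^2=0$, that is,
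\begin{equation}\label{eq:lambda}
\lambda=0\qquad\text{or}\qquad\lambda=\frac{1}{x-x_0}\quad\text{for some }x_0\in\C.
\end{equation}
A multiple line $\ell$ therefore has exactly one singular point with nonzero index. We call this point the \textsl{centre} of $\ell$ and denote it by $c_\ell$.

\subsection{Homogeneous convex foliations}\label{ss:homog}

A homogeneous foliation $\Hc$ of degree $d$ is generated by a field $A\partial_x+B\partial_y$, with $A$ and $B$ coprime and homogeneous of degree $d$. It determines the rational map $g(w)=B(1,w)/A(1,w)$ of degree $d$. The invariant lines of $\Hc$ are the line at infinity and the lines through the origin whose slope is fixed by $g$. The foliation is convex if and only if $g$ is \textsl{critically fixed}, meaning that $g$ fixes each of its critical points (\emph{see} \cite{BM18} or \cite[\S1.2]{BM4}).

Every fixed point of a critically fixed map is superattracting or repelling \cite[Corollary~14.5]{Mil06}. In particular no fixed point has multiplier $1$, so there are $d+1$ distinct fixed points. Thus a homogeneous convex foliation has $d+1$ invariant lines through the origin, and $d+2$ in all.

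\section{Proof of Theorem~\ref{thm:A}}

\noindent We begin with a property of limits of convex foliations.

\begin{lem}\label{lem:limit}
Let $(X_r)$ be a sequence of polynomial vector fields generating convex foliations $\F_r$ of degree $d$. Assume that it converges to a field $Y\neq0$. Then every irreducible curve along which $Y$ vanishes is a line.
\end{lem}

\begin{proof}
Suppose that $Y$ vanishes along an irreducible curve $C$ which is not a line. After passing to a subsequence, the sets $\Sing\F_r$ converge to a finite set $\Sigma\subset\pp$. The lines along which $Y$ is everywhere tangent or zero lie in the union of a finite set and a pencil. The curve $C$ has infinitely many tangent lines, and only finitely many of them pass through a given point. We can therefore choose a line $L$, tangent to $C$ at a smooth affine point, which avoids $\Sigma$ and is somewhere transverse to $Y$. Choose affine coordinates in which $L=\{y=0\}$ and $C$ is locally the graph $y=\varphi(x)$, with $\varphi(0)=\varphi'(0)=0$.

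Write $X_r=A_r\partial_x+B_r\partial_y$. The tangencies of $X_r$ with the line $L_{p,q}=\{y=px+q\}$ are the roots in $x$ of
\[
T_r(x;p,q)=B_r(x,px+q)-pA_r(x,px+q).
\]
These polynomials converge to the analogous polynomial $T$ for $Y$, and $T(x;0,0)\not\equiv0$. Choose a disc $D$ centred at $0$ on whose boundary $T(x;0,0)$ does not vanish. There is a ball $U$ around $(0,0)$ such that, for $(p,q)\in U$ and $r$ large, $L_{p,q}$ avoids $\Sing\F_r$ and $T_r(\cdot\,;p,q)$ does not vanish on $\partial D$. The number of its roots in $D$ is then independent of $(p,q)$ and of large $r$.

These roots are simple. Indeed, at a root we have $A_r\neq0$ and $I(X_r)=A_r^2\,\partial_xT_r$. A multiple root would thus be a regular point of $\F_r$ lying on an invariant line. That line would be $L_{p,q}$, contrary to $T_r(\cdot\,;p,q)\not\equiv0$.

Since $U$ is simply connected, the roots in $D$ are given by holomorphic functions $\xi_{r,i}\colon U\to D$. By \textsc{Montel}'s theorem we may assume that they converge to holomorphic functions $\xi_i$. By \textsc{Hurwitz}'s theorem every root of $T(\cdot\,;p,q)$ in $D$ is one of the $\xi_i(p,q)$. Now $T(x;0,\varphi(x))=0$ for small $x$, because $Y$ vanishes on $C$. Hence $x=\xi_i(0,\varphi(x))$ identically, for some $i$. Differentiating at $x=0$ gives $1=0$.
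\end{proof}

From now until the end of this section, $\F$ is a convex foliation of degree $d$. By a \textsl{flag} $(s,\ell)$ we mean a singular point $s$ and a line $\ell$ through it, invariant or not, together with an affine chart in which $s=(0,0)$ and $\ell=\{y=0\}$. In this chart we write
\[
X=\sum_{i,j}x^iy^j\big(\alpha_{ij}\,x\partial_x+\beta_{ij}\,y\partial_y\big).
\]
So $\alpha_{ij}$ is the coefficient of $x^{i+1}y^j$ in $A$, and $\beta_{ij}$ is the coefficient of $x^iy^{j+1}$ in $B$. The \textsl{support} of $X$ is the set of $(i,j)$ with $(\alpha_{ij},\beta_{ij})\neq(0,0)$.

For $t>1$, consider the face of the convex hull of the support on which $i+tj$ is minimal. As $t$ increases from $1$ to $\infty$, these faces describe a broken line along which $j$ decreases, possibly reduced to a point. We call it the \textsl{polygon} of the flag. It starts at the point $v^+=(i^+,j^+)$ of the support of $X_\nu$ with least $j$, so that $i^++j^+=\nu-1$. It ends at the point $v^-=(i^-,j^-)$ of the support of $X$ with least $j$ and, among those, least $i$. We have $j^-=0$ if $\ell$ is invariant, and $j^-=-1$ otherwise. Let $(\alpha^\pm,\beta^\pm)$ be the coefficients at $v^\pm$.

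If $\ell$ is invariant, then $x\lambda(x)=\sum_i\beta_{i0}x^i\big/\sum_i\alpha_{i0}x^i$ tends to $\beta^-/\alpha^-\in\C\cup\{\infty\}$ as $x\to0$. By \eqref{eq:lambda}, for a \emph{multiple} line $\ell$ we therefore have
\begin{equation}\label{eq:mult}
\alpha^-\neq0,\qquad Z(\ell,s)=i^-+1,\qquad
\frac{\beta^-}{\alpha^-}=
\begin{cases}1&\text{if }s=c_\ell,\\ 0&\text{if }s\neq c_\ell.\end{cases}
\end{equation}

\begin{lem}\label{lem:edge}
The polygon of a flag $(s,\ell)$ has at most one edge. Suppose that it has one.
\begin{itemize}
\item[(i)] If $\ell$ is not invariant, then $j^+=0$ and $\alpha^+\neq0$. Moreover $v^-=v^++(a,-1)$ and $m_s=3\nu_s+a-2$ for some integer $a\geq2$.
\item[(ii)] If $\ell$ is invariant, then $\ell$ is multiple, $s=c_\ell$ and $n_\ell\leq3j^++1$. Moreover there are integers $N\geq1$ and $k\geq2N$ such that
\[
\delta(\ell,s)=n_\ell+k+1,\qquad \nu_s=Z(\ell,s)-N.
\]
\end{itemize}
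\end{lem}

\begin{proof}
Consider an edge, corresponding to $t=a/b$ with $a>b\geq1$ coprime. Let $(i,j)$ be its lower end and $(i,j)+N(-a,b)$ its upper end, where $N\geq1$. Give $x$ and $y$ the weights $b$ and $a$, and put $u=y^b/x^a$. The part of lowest weight of $X$ is
\[
Y=x^iy^j\big(P(u)\,x\partial_x+Q(u)\,y\partial_y\big),
\]
where $P$ and $Q$ are polynomials with $(P(0),Q(0))\neq(0,0)$ and $\max(\deg P,\deg Q)=N$.

The field $Y$ is the limit, as $\varepsilon\to0$, of scalar multiples of the pull-backs of $X$ by $(x,y)\mapsto(\varepsilon^bx,\varepsilon^ay)$. For $u_0\neq0$ the curve $y^b=u_0x^a$ is irreducible of degree $a\geq2$. By Lemma~\ref{lem:limit}, $P$ and $Q$ have no common root. Hence $f=Q/P$ is not constant, and $P$, $Q$, $Q-P$ are nonzero and pairwise coprime. Formula \eqref{eq:I}, applied with $p=yf(u)/x$, gives
\[
I(Y)=x^{3i+1}y^{3j+1}K(u),\qquad K=P^3\big(f^2-f+(bf-a)uf'\big).
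\]
The polynomial $K$ can be rewritten as
\begin{equation}\label{eq:K}
K=PQ(Q-P)\,\frac{u\Phi'}{\Phi},\qquad\text{where}\quad\Phi=\frac{u\,Q^a}{P^b(Q-P)^{a-b}}.
\end{equation}

Two of the polynomials $P$, $Q$, $Q-P$ have degree $N$, and the third has degree $N-e$ with $0\leq e\leq N$. So the limit of $u\Phi'/\Phi$ at $u=\infty$ is $1+be$, $1-ae$ or $1+(a-b)e$. None of these is zero, since $a\geq2$. Thus $K\neq0$, and its degree $k=3N-e$ satisfies $2N\leq k\leq3N$.

On the other hand $I(X)$ is a product of polynomials of degree one, and $a>b$. Its part of lowest weight is therefore a constant multiple of $x^{m_s-n_\ell}y^{n_\ell}$. By \eqref{eq:lowest}, $K$ is a constant multiple of $u^k$, and
\begin{equation}\label{eq:point}
(m_s-n_\ell-1,\;n_\ell-1)=3(i,j)+k(-a,b).
\end{equation}
As $0<k\leq3N$, the point $\frac13(m_s-n_\ell-1,n_\ell-1)$ lies on our edge and is not its lower end. This point does not depend on the edge. Hence there is only one edge, and $(i,j)=v^-$.

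Suppose that $\ell$ is not invariant. Then $n_\ell=0$ and $j=-1$, so \eqref{eq:point} gives $kb=2$. Thus $k=2$ and $b=N=1$, and $v^+=(i-a,0)$. We have $P(0)=\alpha_{i,-1}=0$ and $P\neq0$, so $\alpha^+\neq0$. Finally $i=\nu_s-1+a$, and \eqref{eq:point} gives $m_s=3i-2a+1=3\nu_s+a-2$.

Suppose that $\ell$ is invariant. Then $j=0$ and $j^+=Nb$, so $n_\ell=kb+1$ lies between $3$ and $3j^++1$. In particular $\ell$ is multiple, and $P(0)\neq0$ by \eqref{eq:mult}. The product $PQ(Q-P)$ vanishes at $0$ to order at most $N<k$. By \eqref{eq:K}, the function $u\Phi'/\Phi$ vanishes at $0$, which means that
\[
0=\ord_0\Phi=1+a\ord_0Q-(a-b)\ord_0(Q-P).
\]
This forces $Q(0)=P(0)$ and $a=b+1$. By \eqref{eq:mult}, $s=c_\ell$ and $Z(\ell,s)=i+1$. Now \eqref{eq:point} gives $\delta(\ell,s)=ka+2=n_\ell+k+1$. Lastly, $\nu_s=i^++j^++1=i-N+1$.
\end{proof}

\begin{rem}\label{rem:nondeg}
At a non-degenerate singular point we have $m_s=\tau_s+1\leq d+1$ (\emph{cf.} \cite[Lemma~3.1]{BM4}). Indeed, if $s$ is not radial, then $\tau_s=1$ and $I(X_1)\neq0$, so $m_s=2$. If $s$ is radial, take a generic line through $s$. Then $v^+=(0,0)$ and $v^-=(\tau_s,-1)$, and Lemma~\ref{lem:edge}(i) applies with $a=\tau_s$. The part of $X$ carried by the edge is $\alpha R+\beta x^{\tau_s}\partial_y$, with $\alpha\beta\neq0$.
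\end{rem}

The next lemma controls the singular points of a multiple line other than its centre.

\begin{lem}\label{lem:delta}
Let $\ell$ be a multiple line and let $(s,\ell)$ be a flag with $s\neq c_\ell$. Then $\delta(\ell,s)\geq2$. If $B_\nu\neq0$, then also $n_\ell\leq\nu_s$.
\end{lem}

\begin{proof}
By Lemma~\ref{lem:edge} the polygon is the single point $(\nu-1,0)$. By \eqref{eq:mult} we have $Z(\ell,s)=\nu$, the polynomial $A_\nu$ is not divisible by $y$, and $B_\nu$ is divisible by $y^2$.

Assume first that $B_\nu\neq0$, and let $r$ be the exponent of $y$ in $B_\nu$, so that $2\leq r\leq\nu$. Then $B_\nu/A_\nu=c\,y^r/x^r+O(y^{r+1})$ with $c\neq0$. By \eqref{eq:I}, $I(X_\nu)$ is nonzero and the exponent of $y$ in it is exactly $r$. Its degree is $3\nu-1$. By \eqref{eq:lowest}, $n_\ell=r\leq\nu$ and $m_s=3\nu-1$. Hence $\delta(\ell,s)=n_\ell+1$.

Assume now that $X_\nu=A_\nu\partial_x$. Let $\ell'\neq\ell$ be an invariant line through $s$. It is transverse to $\partial_x$, so its equation divides $A_\nu$, with some exponent $h\geq1$. Make a linear change of coordinates to obtain a flag $(s,\ell')$. Both components of $X_\nu$ are then constant multiples of the polynomial $A_\nu$, and the second is nonzero. So this flag has $j^+=h-1$ and $\alpha^+=0$. If its polygon has an edge, then $n_{\ell'}\leq3h-2$ by Lemma~\ref{lem:edge}(ii). If it has none, then $\alpha^-=0$, and \eqref{eq:mult} gives $n_{\ell'}=1\leq3h-2$.

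The exponents $h$ add up to at most $\nu$. Thus $m_s-n_\ell\leq3\nu-2$, and this also holds if there is no line $\ell'$. Therefore $\delta(\ell,s)\geq2$.
\end{proof}

\begin{pro}\label{pro:edge}
If the polygon of a flag $(s,\ell)$ with $\ell$ invariant has an edge, then $\nu_s=d$.
\end{pro}

\begin{proof}
By Lemma~\ref{lem:edge}(ii), $s=c_\ell$ and $\delta(\ell,s)=n_\ell+k+1$ with $k\geq2N\geq2$. By Lemma~\ref{lem:delta}, $\delta$ is positive at the other singular points of $\ell$. The second formula of \eqref{eq:sums} then shows that there are no such points and that $k=2$. So $N=1$ and $Z(\ell,s)=d+1$, whence $\nu_s=d$.
\end{proof}

Singular points of vanishing order $d$ account for cases \texttt{2} and \texttt{3} of Theorem~\ref{thm:A}.

\begin{pro}\label{pro:orderd}
If $\nu_s=d$ for some singular point $s$, then $\F$ is homogeneous or conjugate to $\F_1^d$.
\end{pro}

\begin{proof}
If some invariant line avoids $s$, send it to infinity and place $s$ at the origin. Then $X$ has degree at most $d$ and vanishes to order $d$, so $\F$ is homogeneous.

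Assume that all invariant lines pass through $s$, and take $s=[0:1:0]$. Let $U\dd x+V\dd y+W\dd z$ be a homogeneous form defining $\F$, with coefficients of degree $d+1$. Since $\nu_s=d$, the polynomials $U$ and $W$ have degree at most one in $y$. By the relation $xU+yV+zW=0$, the polynomial $V$ does not depend on $y$. It is nonzero because $\F$ is not a pencil of lines. So in the chart $z=1$ we have $p=f(x)y+g(x)$ with $f,g\in\C(x)$, and
\[
\partial_xp+p\,\partial_yp=(f'+f^2)y+g'+fg.
\]
All components of $\IF$ in this chart are vertical, so $f'+f^2=0$. If $f=1/(x-x_0)$, the projective change of coordinates $(x,y)\mapsto\big(\frac{1}{x-x_0},\frac{y}{x-x_0}\big)$ reduces us to $f=0$.

We may thus take $X=A(x)\partial_x+B(x)\partial_y$, where $g=B/A$ has degree $d$, and $I(X)=A^3g'$. A vertical line is invariant only if $A$ vanishes on it. By convexity, every critical point of $g$ in $\C$ is a pole. Hence the only possible critical values of $g$ are $\infty$ and $g(\infty)$. By the \textsc{Riemann--Hurwitz} formula, these values are distinct and each has a single preimage. So $g=g(\infty)+c\,(x-x_0)^{-d}$, and after an affine change of coordinates $\F$ is generated by
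\begin{equation}\label{eq:F1}
x^d\partial_x+\partial_y.
\end{equation}
In homogeneous coordinates $\F_1^d$ is given by $y^d(z\dd x-x\dd z)+x^d(x\dd y-y\dd x)$. In the chart $x=1$ this is $\dd y-y^d\dd z$, which defines the foliation \eqref{eq:F1} up to the names of the variables.
\end{proof}

We now describe the singularities in the remaining case.

\begin{pro}\label{pro:types}
Assume that all singular points of $\F$ have vanishing order less than $d$. Then each singular point $s$ is of one of the following types.
\begin{itemize}
\item[(a)] $s$ is non-degenerate. Then $m_s\leq d+1$, every invariant line $\ell$ through $s$ has $Z(\ell,s)=1$, and $s$ is the centre of every multiple line through it.
\item[(b)] $\nu_s=1$, and $s$ lies on exactly two invariant lines: a multiple line $\ell$ and a simple line $\ell'$. We have $s\neq c_\ell$, $Z(\ell,s)=1$ and $Z(\ell',s)\geq n_\ell$.
\item[(c)] $\nu_s\geq2$, $m_s=3\nu_s-1$, and $s$ lies on exactly $\nu_s+1$ invariant lines. Each of them satisfies $n_\ell\leq\nu_s=Z(\ell,s)$, and $s$ is the centre of none of them.
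\end{itemize}
\end{pro}

\begin{proof}
By Proposition~\ref{pro:edge}, the polygon of any flag $(s,\ell)$ with $\ell$ invariant is the single point $(\nu-1,0)$. Write $X_\nu=HY$, where $H$ is a homogeneous polynomial and $Y$ has coprime components. We claim that
\begin{equation}\label{eq:claim}
\begin{gathered}
\text{$H$ is square-free, and each of its linear factors defines}\\
\text{a simple invariant line of $\F$ which is not invariant by $Y$.}
\end{gathered}
\end{equation}
Take such a factor to be $y$, and let $\ell=\{y=0\}$. Then $j^+\geq0$ and $\alpha_{\nu-1,0}=0$. If $\ell$ were not invariant, the polygon would have an edge, and this would contradict Lemma~\ref{lem:edge}(i). So $\ell$ is invariant and $v^-=(\nu-1,0)$, with $\alpha^-=0$ and $\beta^-\neq0$. By \eqref{eq:mult}, $\ell$ is simple. Since $\beta^-\neq0$, $y^2$ does not divide $B_\nu$, and this proves the rest of \eqref{eq:claim}.

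\smallskip
\noindent$\bullet$ \emph{Suppose that $H$ is not constant.} If $I(Y)\neq0$, then $H^3$ divides the lowest homogeneous part of $I(X)$, by \eqref{eq:I} and \eqref{eq:lowest}. This contradicts \eqref{eq:claim}. So $Y$ defines a pencil of lines. It is not radial, again by \eqref{eq:claim}, hence it is constant. We may assume that $X_\nu=H\partial_x$, and then $y$ does not divide $H$.

Put $\ell=\{y=0\}$ and $n=n_\ell\geq0$. The invariant lines through $s$ are contained in $\{yH=0\}$, so the lowest homogeneous part of $I(X)$ is $c\,y^nH$ with $c\neq0$. Expand $p=B/A=\sum_{j\geq1}p_j$, where $p_j$ is a homogeneous rational function of degree $j$. By \eqref{eq:I}, the lowest term of $\partial_xp+p\,\partial_yp$ is $c\,y^n/H^2$. Its degree $n-2\nu$ cannot be negative, so $\ell$ is a multiple line. Setting $\kappa=n-2\nu+1$, we obtain
\[
\partial_xp_j+\sum_{i=1}^{j-1}p_i\,\partial_yp_{j-i}=
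\begin{cases}0&\text{if }j<\kappa,\\ c\,y^n/H^2&\text{if }j=\kappa.\end{cases}
\]
If $\partial_xp_j$ is a polynomial then so is $p_j$, because a homogeneous rational function of degree $j$ in $y$ alone is a multiple of $y^j$. By induction, $p_1,\ldots,p_{\kappa-1}$ are polynomials. The equation for $j=\kappa$ then shows that $1/H(x,1)^2$ has a rational primitive. The primitive vanishing at infinity has exactly $\nu$ poles, all simple, and a zero of order $2\nu-1$ at infinity. Hence $2\nu-1\leq\nu$, so $\nu=1$ and $\kappa=n-1$.

We may now take $H=x$. Then $\ell'=\{x=0\}$ is a simple invariant line, and $x$ divides $A$. The polynomial $B-A(p_1+\cdots+p_{\kappa-1})$ vanishes at the origin to order at least $\kappa+1=n$. So does its restriction $B(0,y)$ to $\ell'$, which means that $Z(\ell',s)\geq n$. Finally $X_1=x\partial_x$ gives $Z(\ell,s)=1$ and, by \eqref{eq:mult}, $s\neq c_\ell$. This is type (b).

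\smallskip
\noindent$\bullet$ \emph{Suppose that $H$ is constant and $\nu=1$.} Then $s$ is non-degenerate. For an invariant line through $s$, the numbers $\alpha^-$ and $\beta^-$ are the eigenvalues of $X_1$, so both are nonzero. By \eqref{eq:mult} and Remark~\ref{rem:nondeg}, $s$ is of type (a).

\smallskip
\noindent$\bullet$ \emph{Suppose that $H$ is constant and $\nu\geq2$.} Then $X_\nu$ generates a homogeneous foliation $\Hc$ of degree $\nu$, and $I(X_\nu)\neq0$. By \eqref{eq:lowest}, $m_s=3\nu-1$ and the factors of $I(X_\nu)$ define precisely the $\F$-invariant lines through $s$. These lines are $\Hc$-invariant. So $\Hc$ is convex, and it has the same invariant lines through $s$ as $\F$. By \S\ref{ss:homog} there are $\nu+1$ of them.

Let $\ell=\{y=0\}$ be one of these lines. Since $A_\nu$ and $B_\nu$ are coprime, $B_\nu\neq0$ and $Z(\ell,s)=\nu$. The quotient $\beta^-/\alpha^-$ is the multiplier at $0$ of the rational map of $\Hc$, so it is not $1$. If $\ell$ is multiple, then $s\neq c_\ell$ by \eqref{eq:mult}, and $n_\ell\leq\nu$ by Lemma~\ref{lem:delta}. This is type (c).
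\end{proof}

The global part of the proof starts by showing that no line and no point carries too large a part of $\IF$.

\begin{lem}\label{lem:stable}
Assume that all singular points of $\F$ have vanishing order less than $d$. Then every multiple line contains a point of type {\rm(c)}. Moreover
\begin{equation}\label{eq:stable}
n_\ell<d\ \text{ for every line }\ell,\qquad m_s<2d\ \text{ for every point }s.
\end{equation}
\end{lem}

\begin{proof}
Let $\ell$ be a multiple line. Its centre is of type (a), so $\delta(\ell,c_\ell)=n_\ell+3-m_{c_\ell}$. By \eqref{eq:sums}, the values of $\delta$ at the other singular points of $\ell$ add up to $m_{c_\ell}\leq d+1$. By Lemma~\ref{lem:delta},
\begin{equation}\label{eq:few}
\#\big((\ell\cap\Sing\F)\smallsetminus\{c_\ell\}\big)\leq\frac{d+1}{2}<d.
\end{equation}
The values of $Z$ at these points add up to $d$, so one of them, say $s$, has $Z(\ell,s)\geq2$. It must be of type (c), and then $n_\ell\leq\nu_s<d$.

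It remains to bound $m_s$. At a regular point $m_s<d$, at a point of type (a) $m_s\leq d+1<2d$, and at a point of type (b) $m_s\leq d$. Suppose that a point $s$ of type (c) has $m_s=3\nu-1\geq2d$. Put $e=d-\nu\geq1$. Then $\nu\geq2e+1$ and $\nu>\frac{d+1}{2}$.

An invariant line that avoids $s$ meets the $\nu+1$ invariant lines through $s$ at distinct singular points. By \eqref{eq:few} it is simple. So the set $\mathcal{B}$ of invariant lines avoiding $s$ has $3d-m_s=3e+1$ elements.

Let $\ell$ be an invariant line through $s$. By \eqref{eq:sums} it contains at most $d+1-\nu=e+1$ singular points $q\neq s$. Let $w_q$ be the number of lines of $\mathcal{B}$ through $q$, so that $\sum w_q=3e+1$. Every integer $w$ satisfies $(w-2)(w-3)\geq0$, that is, $w(w-1)\geq4w-6$. The number of ordered pairs of distinct lines of $\mathcal{B}$ that meet on $\ell$ is therefore
\[
\sum_qw_q(w_q-1)\geq4(3e+1)-6(e+1)=6e-2.
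\]
There are $\nu+1\geq2e+2$ choices of $\ell$, and each pair is counted for at most one of them. Thus $(2e+2)(6e-2)\leq3e(3e+1)$. This says that $3e^2+5e\leq4$, which is false for $e\geq1$.
\end{proof}

Let $V$ be the space of linear forms on $\C^3$, and let $f_\ell\in V$ be an equation of the line $\ell$. The following lemma is a known case of the \textsc{Kempf--Ness} theorem (\emph{see} \cite[\S2.2]{BP26}); we include a proof for completeness.

\begin{lem}\label{lem:balanced}
If \eqref{eq:stable} holds, there is a Hermitian product on $V$ for which the orthogonal projections $\Pi_\ell$ onto $\C f_\ell$ satisfy $\sum n_\ell\Pi_\ell=d\cdot\mathrm{Id}$.
\end{lem}

\begin{proof}
Fix any Hermitian product on $V$. For a positive self-adjoint operator $h$ of determinant $1$, put $\Psi(h)=\sum n_\ell\log\langle hf_\ell,f_\ell\rangle$. Consider a sequence of such operators leaving every compact set. Their eigenvalues $\mu_1\leq\mu_2\leq\mu_3$ satisfy $\mu_3/\mu_1\to\infty$. Along a subsequence, orthonormal eigenbases converge to a basis $(e_1,e_2,e_3)$.

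Let $V_i$ be the span of $e_1,\ldots,e_i$, and let $w_i$ be the sum of the $n_\ell$ with $f_\ell\in V_i$. By \eqref{eq:stable}, $w_1<d$ and $w_2<2d$. If $f_\ell\in V_i\smallsetminus V_{i-1}$, then $\langle hf_\ell,f_\ell\rangle/\mu_i$ is bounded away from $0$. Using $\mu_1\mu_2\mu_3=1$, we get
\[
\Psi(h)\geq(d-w_1)\log\frac{\mu_2}{\mu_1}+(2d-w_2)\log\frac{\mu_3}{\mu_2}-O(1)\longrightarrow+\infty.
\]
Hence $\Psi$ attains its minimum at some $h_0$. Use $\langle h_0\,\cdot,\cdot\rangle$ as the Hermitian product. The vanishing of the derivative of $\Psi$ gives $\sum n_\ell\tr(S\Pi_\ell)=0$ for every traceless self-adjoint $S$. So $\sum n_\ell\Pi_\ell$ is scalar, and its trace is $3d$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
A homogeneous convex foliation has $d+2$ invariant lines by \S\ref{ss:homog}. The field \eqref{eq:F1} has inflection polynomial $-d\,x^{2d-1}$, so $\F_1^d$ has two invariant lines, of multiplicities $2d-1$ and $d+1$. The three cases are therefore mutually exclusive.

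By Proposition~\ref{pro:orderd}, it remains to show that $\F$ has no multiple line if all its singular points have vanishing order less than $d$. By Lemma~\ref{lem:stable}, it is enough to show that there is no point of type (c).

Take the Hermitian product of Lemma~\ref{lem:balanced}. For each singular point $s$ define
\begin{align*}
E_s&=\sum_{\ell\neq\ell',\ \ell\cap\ell'=\{s\}}n_\ell n_{\ell'}\big(1-2\tr(\Pi_\ell\Pi_{\ell'})\big),\\
F_s&=\sum_{\ell\ni s}n_\ell Z(\ell,s)+\sum_{\ell\text{ multiple},\ c_\ell=s}n_\ell(n_\ell-1),
\end{align*}
where all lines are invariant and the pairs $(\ell,\ell')$ are ordered.

The sum of $n_\ell n_{\ell'}(1-2\tr(\Pi_\ell\Pi_{\ell'}))$ over all ordered pairs of lines is $(3d)^2-2\tr(d^2\,\mathrm{Id})=3d^2$. The pairs with $\ell=\ell'$ contribute $-\sum n_\ell^2$. On the other hand, by \eqref{eq:sums} the $F_s$ add up to $3d(d+1)+\sum n_\ell(n_\ell-1)$. Hence
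\begin{equation}\label{eq:EF}
\sum_sE_s=3d^2+\sum_\ell n_\ell^2=\sum_sF_s.
\end{equation}
The self-adjoint operator $S=\sum_{\ell\ni s}n_\ell\Pi_\ell$ has rank at most $2$, so $(\tr S)^2\leq2\tr(S^2)$. Therefore
\[
E_s=(\tr S)^2-2\tr(S^2)+\sum_{\ell\ni s}n_\ell^2\;\leq\;\sum_{\ell\ni s}n_\ell^2.
\]
We now compare $E_s$ and $F_s$, using Proposition~\ref{pro:types}.
\begin{itemize}
\item If $s$ is of type (a), then $F_s=\sum_{\ell\ni s}n_\ell^2\geq E_s$.
\item If $s$ is of type (b), then $F_s=n_\ell+Z(\ell',s)\geq2n_\ell\geq E_s$, because $\tr(\Pi_\ell\Pi_{\ell'})\geq0$.
\item If $s$ is of type (c), the $\nu+1$ multiplicities $n_\ell$ are at most $\nu$. They are not all equal to $\nu$, since their sum is $3\nu-1<\nu(\nu+1)$. So $F_s=\nu\sum_{\ell\ni s}n_\ell>\sum_{\ell\ni s}n_\ell^2\geq E_s$.
\end{itemize}
By \eqref{eq:EF}, no point is of type (c).
\end{proof}

\section{Proofs of Theorem~\ref{thm:B} and Corollary~\ref{cor:C}}

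\noindent Besides Theorem~\ref{thm:A}, we use two known results.

\begin{pro}[\cite{CGNPP15,Hlu19}]\label{pro:graphs}
The \textsc{M\"obius} conjugacy classes of critically fixed rational maps of degree $d\geq2$ are in bijection with the connected loopless multigraphs with $d-1$ edges embedded in the sphere, up to orientation-preserving homeomorphism. In particular, they are finite in number.
\end{pro}

\begin{pro}[\cite{BM4}, Lemmas 3.1 and 3.4, Proposition 3.2]\label{pro:BM}
Let $\F$ be a reduced convex foliation of degree $d$. Some point lies on exactly two invariant lines of $\F$. For each invariant line $\ell$, the foliation $\Hc_\F^\ell$ is homogeneous convex of degree $d$ and belongs to $\overline{\Orb(\F)}$. It has the same singular points on $\ell$ as $\F$, with the same tangency orders $\tau_s$.
\end{pro}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
A conjugacy between homogeneous convex foliations preserves the origin, which is the only point on $d+1$ invariant lines. It also preserves the remaining invariant line, the line at infinity. So it is linear, and it conjugates the associated rational maps. The converse is clear. Thus Proposition~\ref{pro:graphs} describes the homogeneous orbits. The identity component of the stabilizer of such a foliation fixes the origin and $d+1\geq3$ points at infinity. It is therefore the group of homotheties, and the orbit has dimension $7$. The orbit of $\F_1^d$ has dimension $6$ \cite{Bed17}.

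Let $\F$ be reduced convex, and let $s$ lie on exactly two invariant lines $\ell_1$, $\ell_2$. The $d+1$ singular points on $\ell_i$ are the fixed points of a critically fixed map of degree $d$. So they form one of finitely many configurations, up to a projective transformation of $\ell_i$. Choose two singular points other than $s$ on each $\ell_i$. These four points form a projective frame; in particular the stabilizer of $\F$ is finite and $\dim\Orb(\F)=8$.

Send this frame to the standard one. There are then finitely many possibilities for the singular points on $\ell_1\cup\ell_2$. Every other invariant line joins two of these points, so there are finitely many possibilities for the $3d$ invariant lines. These lines determine $\F$, because two distinct foliations of degree $d$ are tangent along a curve of degree $2d+1<3d$. With Theorem~\ref{thm:A}, this proves the finiteness and assertion \texttt{1}.

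We turn to assertion \texttt{2}. In the chart $y=1$, the foliation $\F_1^d$ is generated by
\begin{equation}\label{eq:F1bis}
x\partial_x+(z-x^d)\partial_z,
\end{equation}
whose inflection polynomial is $-d\,x^{d+1}$. If $\F$ has a radial singularity of order $d-1$, then Remark~\ref{rem:nondeg} exhibits a conjugate of \eqref{eq:F1bis} as a part of lowest weight of $X$. So $\F_1^d\in\overline{\Orb(\F)}$. Together with Proposition~\ref{pro:BM}, this shows that all the orbits listed lie in $\overline{\Orb(\F)}$.

Conversely, let $\mathcal{G}\notin\Orb(\F)$ be the limit of a sequence $\F_r\in\Orb(\F)$. Then $\mathcal{G}$ is convex and $\dim\Orb(\mathcal{G})<\dim\Orb(\F)$. The inflection divisors of the $\F_r$ converge to that of $\mathcal{G}$. By assertion \texttt{1} there are two cases.

In the first case, $\mathcal{G}$ is homogeneous and $\F$ is reduced convex. The line at infinity $L$ of $\mathcal{G}$ is a limit of invariant lines of the $\F_r$. After applying automorphisms that tend to the identity, we may assume that $L$ is invariant by every $\F_r$. Along a subsequence, all the pairs $(\F_r,L)$ are conjugate to one pair $(\F,\ell)$. The foliations $\Hc_{\F_r}^L$ are then conjugate to $\Hc_\F^\ell$, and they converge to $\mathcal{G}$. The orbits of $\mathcal{G}$ and $\Hc_\F^\ell$ both have dimension $7$, so they coincide.

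In the second case, we may assume that $\mathcal{G}$ is given by \eqref{eq:F1bis}. For large $r$, the foliation $\F_r$ has a single singular point $s_r$ near the origin, and this point is non-degenerate. The invariant lines of $\F_r$ close to $\{x=0\}$ have total multiplicity $d+1$. By \textsc{Rouch\'e}'s theorem, the restriction of the vector field to each of them vanishes near the origin. So they all pass through $s_r$, and $m_{s_r}\geq d+1$. By Remark~\ref{rem:nondeg}, $s_r$ is radial of order $d-1$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:C}]
By \cite[Theorems~A and~B]{BM4}, in degree four there are five homogeneous convex foliations $\Hc_1,\ldots,\Hc_5$ and two reduced convex foliations, $\F_0^4$ and $\F_H^4$. By \cite{BM5}, in degree five there are $14$ homogeneous convex foliations and two reduced convex foliations, $\F_0^5$ and $\F_H^5$. Theorem~\ref{thm:A} adds exactly one orbit in each degree.

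The orders of the radial singularities of the $\Hc_i$ are given in \cite[Table~1]{BM4}, and they distinguish these foliations. The radial singularities on an invariant line have orders $3,3$ or $3,1,1,1$ for $\F_0^4$, and orders $2,2,2$ for $\F_H^4$. Theorem~\ref{thm:B} and Proposition~\ref{pro:BM} then give Table~\ref{tab:deg4}. The irreducible components of $\FC(4)$ are thus the closures of the orbits of $\F_0^4$, $\F_H^4$, $\Hc_3$ and $\Hc_4$. Only the first and the third meet.
\end{proof}

\begin{table}[ht]
\renewcommand{\arraystretch}{1.25}
\begin{center}
\begin{tabular}{|c|c|c|c|}\hline
$\F$ & $\dim\Orb(\F)$ & Radial orders & Other orbits in $\overline{\Orb(\F)}$\\\hline
$\F_0^4$ & $8$ & $3,3$ or $3,1,1,1$ & $\Hc_1,\ \Hc_5,\ \F_1^4$\\\hline
$\F_H^4$ & $8$ & $2,2,2$ & $\Hc_2$\\\hline
$\Hc_1$ & $7$ & $3,3$ & $\F_1^4$\\\hline
$\Hc_2$ & $7$ & $2,2,2$ & none\\\hline
$\Hc_3$ & $7$ & $3,2,1$ & $\F_1^4$\\\hline
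$\Hc_4$ & $7$ & $2,2,1,1$ & none\\\hline
$\Hc_5$ & $7$ & $3,1,1,1$ & $\F_1^4$\\\hline
$\F_1^4$ & $6$ & $3$ & none\\\hline
\end{tabular}
\end{center}
\medskip
\caption{The convex foliations of degree four and their degenerations. In the first two rows, the radial orders are those found on one invariant line.}\label{tab:deg4}
\end{table}

\section{Proof of Theorem~\ref{thm:D}}

\noindent Let $(p,q)$ be the coordinates of the line $\{y=px+q\}$ in the dual plane. The web $\Leg\F$ is defined by the forms $\dd q+x\,\dd p$, where $x$ runs over the abscissas of the $d$ points at which this line is tangent to $\F$. A line $\ell\subset\pp$ defines the pencil $\Leg\ell$ of lines through the corresponding point of the dual plane. The curvature of a web is the sum of the \textsc{Blaschke} curvatures of its $3$-subwebs, and the web is \textsl{flat} if this sum vanishes. We use the following result. For $k=0$ it is \cite[Theorem~2]{MP13} and \cite[Corollaire~3.4]{BM18}; the general case is \cite[Th\'eor\`emes~1 et~2]{Bed24}.

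\begin{pro}\label{pro:flat}
Let $\F$ be a reduced convex or homogeneous convex foliation of degree $d\geq3$, and let $\ell_1,\ldots,\ell_k$, $k\geq0$, be distinct invariant lines. Then the superposition of $\Leg\F$ and $\Leg\ell_1,\ldots,\Leg\ell_k$ is flat.
\end{pro}

\begin{proof}[Proof of Theorem~\ref{thm:D}]
By Theorem~\ref{thm:A} and Proposition~\ref{pro:flat}, only the foliation \eqref{eq:F1} remains. Its tangencies with the line $y=px+q$ are given by $p\,x^d=1$. Choose a local branch of $p^{1/d}$ and put $w=\frac{d}{d-1}\,p^{1-1/d}$. Then $\Leg\F$ is defined by the forms $\dd q+\zeta\,\dd w$ with $\zeta^d=1$. The two invariant lines are $\{x=0\}$ and the line at infinity, and their dual pencils are defined by $\dd q$ and $\dd w$. In the coordinates $(q,w)$, each of these $d+2$ foliations consists of parallel lines. Hence every $3$-subweb has zero curvature.
\end{proof}

\end{document}
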